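\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hor}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\ms}{\mathfrak{s}}
\newcommand{\mn}{\mathfrak{n}}
\newcommand{\mz}{\mathfrak{z}}
\newcommand{\ma}{\mathfrak{a}}
\newcommand{\ml}{\mathfrak{l}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\mt}{\mathfrak{t}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
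\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Bounded holonomy in Riemannian submersions from Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Riemannian submersion from a compact Lie group with a bi-invariant metric is a biquotient submersion if and only if its holonomy is bounded. The same condition characterizes the homogeneous Riemannian foliations of such a group.
\end{abstract}
\maketitle

\section{Introduction}

Riemannian submersions from compact Lie groups are the main source of compact manifolds of nonnegative curvature, and the usual way to produce one is to divide by a group of isometries. We determine which submersions arise in this way. Throughout, $G$ is a compact connected Lie group with a bi-invariant metric, and submersions are smooth and have connected fibers.

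\begin{theorem}\label{main}
For a Riemannian submersion $\pi:G\to B$, the following are equivalent.
\begin{enumerate}
\item $\pi$ is a biquotient submersion.
\item The holonomy diffeomorphisms of $\pi$ have a common Lipschitz constant.
\item The holonomy group of $\pi$ lies in a compact Lie group acting smoothly on the fiber.
\end{enumerate}
\end{theorem}

There is no hypothesis on the simple factors of $G$, on the dimension of the fibers, or on the curvature of $B$. The fibers do not even have to be closed:

\begin{theorem}\label{fol}
A Riemannian foliation of $G$ is homogeneous if and only if it has bounded holonomy.
\end{theorem}

Grove asked for the structure of all Riemannian submersions from $G$ \cite[Problem 5.4]{Grove}. Munteanu showed that one-dimensional Riemannian foliations of $G$ are homogeneous \cite{Mun}. Tapp proved that, for any submersion from $G$, holonomy fields stay bounded along each horizontal geodesic, and he deduced that zero-curvature planes in $B$ exponentiate to flats, as they do in biquotients \cite{Tapp}. He offered this as possible evidence that all such submersions are biquotient submersions. Kerin and Shankar then found some that are not \cite{KS}. Theorem~\ref{main} identifies what Tapp's estimate lacks: $\pi$ is a biquotient submersion exactly when the estimate holds uniformly along all horizontal paths.

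The closest earlier result concerns totally geodesic fibers, for which holonomy is isometric. Following Ranjan \cite{Ranjan} and Munteanu and Tapp \cite{MT}, Speran\c{c}a showed that such foliations are coset foliations \cite{S2}. He also introduced bounded holonomy for foliations, and observed that it allows one to make the leaves totally geodesic by changing the metric along them \cite{S1}. The new metric is no longer bi-invariant, so this does not reduce Theorem~\ref{fol} to \cite{S2}. Our proof is independent of \cite{S2}, and recovers its coset theorem (Remark~\ref{coset}).

\begin{cor}\label{c1}
A Riemannian foliation of $G$ is homogeneous in each of the following cases.
\begin{enumerate}
\item The leaves are totally geodesic for some metric on $G$ with the same horizontal distribution.
\item The leaves are the orbits of a smooth action, not assumed isometric, that preserves the horizontal distribution.
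\item The leaves are the fibers of a Riemannian submersion and are totally umbilical.
\end{enumerate}
\end{cor}

\begin{cor}\label{c2}
If $G$ is simple, the linear holonomy group of a Riemannian foliation at a point is either trivial or unbounded. It is trivial exactly when the foliation is homogeneous.
\end{cor}

These results do not settle Grove's problem in full. We do not classify the submersions with unbounded holonomy, and we do not decide whether their bases are always diffeomorphic to biquotients.

The proof uses Liouville's theorem twice. Applied along complexified horizontal geodesics, it shows that the average of the vertical cometric under holonomy is a Killing tensor (Section~\ref{s4}). This tensor comes from a linear operator on the space of Killing fields (Section~\ref{s5}). Applied on the spectral curve of a horizontal plane, Liouville's theorem then shows that this operator can be normalized to produce vertical Killing fields (Sections~\ref{s6} and~\ref{s7}).

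\section{Homogeneous foliations}

Let $\F$ be a smooth regular Riemannian foliation of $G$, with vertical and horizontal distributions $\V$ and $\Hor$. Locally $\F$ is given by Riemannian submersions. Lifting the local projections of a piecewise smooth horizontal path $c$ gives a \emph{holonomy diffeomorphism} between neighborhoods of its endpoints in their leaves. Write $\tau_c:\V_{c(0)}\to\V_{c(1)}$ for the differential. Transporting a vertical vector along $c$ in this way gives a \emph{holonomy field}. The maps $\tau_c$ for loops at a point form the \emph{linear holonomy group} there.

The foliation has \emph{bounded holonomy} if $\sup_c\|\tau_c\|<\infty$. Reversing $c$ shows that the inverses are then bounded too. For a submersion, this is condition (2) of Theorem~\ref{main}.

We call $\F$ \emph{homogeneous} if its leaves are the orbits of a connected Lie subgroup of $G\times G$, acting by left and right translations. A \emph{biquotient submersion} is the quotient map by a closed subgroup of $G\times G$ that acts freely modulo the kernel of the action.

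\begin{lem}\label{easy}
Suppose the leaves are the orbits of a smooth Lie group action preserving $\Hor$. Then $\F$ has bounded holonomy, and its linear holonomy groups are trivial.
\end{lem}
\begin{proof}
The flow of an action field moves a horizontal path through horizontal paths with the same local projections. So action fields restrict to holonomy fields along every horizontal path. They form a finite-dimensional space that spans $\V$ everywhere. By compactness, every unit vertical vector is the value of an action field of uniformly bounded size.
\end{proof}

We will use the following splitting theorem, which builds on Wilking's dual foliations \cite{Wilking}. It is due to Munteanu and Tapp for submersions from simple groups \cite{MT}, to Lytchak for semisimple groups \cite{Lytchak}, and to Silva and Speran\c{c}a in general \cite{SS}. It says that the universal cover of $G$ is a Riemannian product in which the slices of the first factor are the sets reachable from a point by horizontal paths. Since parallel distributions on $G$ correspond to ideals of the Lie algebra $\mg$, it takes this form.

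\begin{prop}\label{split}
There is a connected normal Lie subgroup $N\subset G$, with Lie algebra $\mn$, whose cosets are vertical, such that any point can be moved to any other by a horizontal path followed by a left translation by an element of $N$.
\end{prop}

Left translations by $N$ are isometries preserving every leaf, so they preserve $\Hor$ and commute with holonomy. Let $\T$ be the groupoid of linear maps between vertical spaces generated by their differentials and the maps $\tau_c$. If $\F$ has bounded holonomy, then $\T$ is uniformly bounded.

\begin{lem}\label{family}
Every point has a neighborhood on which there is a smooth family of maps $\tau_g:\V_e\to\V_g$ belonging to $\T$.
\end{lem}
\begin{proof}
The horizontal vector fields and the fields generated by $\mn$ have a single orbit. By the orbit theorem \cite{Sus}, some composition of their flows, applied to $e$, is a submersion in the flow times at a preimage of the given point. Take a local section and transport along the corresponding paths.
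\end{proof}

\begin{lem}\label{free}
If the fibers of $\pi:G\to B$ form a homogeneous foliation, then $\pi$ is a biquotient submersion.
\end{lem}
\begin{proof}
Consider the elements of $G\times G$ that preserve every fiber and commute with all right translations by $N$. Let $U$ be the identity component of this closed subgroup. Any vertical Killing field from $\mg\oplus\mg$ is a field from $U$ plus a generator of right translations by $N$. Since $U$ contains the left translations by $N$, it is transitive on the fibers. An element of $U$ fixing $g$ fixes every horizontal path from $g$, by uniqueness of lifts, and also the right $N$-translates of these paths. By Proposition~\ref{split} it acts trivially.
\end{proof}

\section{Holonomy Jacobi fields in complex time}

From here to the end of Section~\ref{s6}, \emph{we assume that $\F$ has bounded holonomy}.

We identify $T^*G=TG=G\times\mg$ using the metric and left translations. An element $K=(a,b)$ of $\hat\mg=\mg\oplus\mg$ determines the Killing field $K(g)=a-\Ad_{g^{-1}}b$. Put
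\[
\eta\bigl((a,b),(a',b')\bigr)=\lb a,a'\rb-\lb b,b'\rb,\qquad \mu(g,X)=(X,\Ad_gX).
\]
The map $\mu$ is constant along the geodesic flow $(g\exp(tX),X)$, and
\begin{equation}\label{mom}
\lb K(g),X\rb=\eta(K,\mu(g,X)).
\end{equation}
Moreover $K(g)=0$ exactly when $K=\mu(g,a)$.

A tangent vector to $TG$ at $z=(g,X)$ is a pair $(\xi,\varphi)\in\mg\times\mg$. We identify it with the Jacobi field $J$ along $\gamma_z(t)=g\exp(tX)$ given, in the left trivialization, by
\begin{equation}\label{jac}
J(0)=\xi,\qquad \dot J+[X,J]=\varphi.
\end{equation}
The symplectic form becomes $\omega(J_1,J_2)=\lb J_1,\nabla J_2\rb-\lb\nabla J_1,J_2\rb$. The lift of $K=(a,b)$ to $TG$ is $(K(g),[X,a])$, and it is the Hamiltonian field of \eqref{mom}. Thus $J$ is the restriction of a Killing field if $\varphi\in[X,\mg]$. Otherwise, its component in the centralizer $\mz(X)$ grows linearly.

Now let $z\in\Hor$ and $v\in\V_g$. Extend $X$ along the leaf as a basic field, and let $\varphi_v(X)$ be its derivative in the direction $v$. The pair $(v,\varphi_v(X))$ is the holonomy field along $\gamma_z$ with initial value $v$. It is bounded, so
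\begin{equation}\label{iso}
\varphi_v(X)\in[X,\mg].
\end{equation}
In particular, \emph{a basic field stays in one adjoint orbit along a leaf}. For submersions, \eqref{iso} holds without our standing assumption, by \cite[Lemma 4.1]{Tapp}.

Let $W\subset T_z\Hor$ be the space of holonomy fields along $\gamma_z$. Locally, the canonical one-form of $T^*G$ restricts on $\Hor$ to the pullback of the canonical one-form of the quotient, and $W$ is the kernel of the projection. Counting dimensions gives
\[
T_z\Hor=\{J:\omega(W,J)=0\}.
\]

Jacobi fields are entire functions of time. Let $\J$ be the space of complex Jacobi fields along $\gamma_z$, with the norm $|J|^2=|J(0)|^2+|\nabla J(0)|^2$, and extend $\omega$ bilinearly. For $t\in\C$, let $\Lambda_t\subset\J$ be the Lagrangian subspace of fields that vanish at time $t$. The next lemma is a quantitative form of the positivity behind adapted complex structures \cite{LS}.

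\begin{lem}\label{pos}
For every $t\in\C$, the map $\Lambda_t\to W_\C^*$, $I\mapsto\omega(\cdot,I)$, is surjective. For $t\notin\R$ it has a right inverse of norm at most $c/\varepsilon(t)$, where $c$ is independent of $t$ and
\[
\varepsilon(t)=\min(1,|\im t|)\,(1+|t|)^{-2}.
\]
\end{lem}
\begin{proof}
Since $\omega$ identifies $\Lambda_t^*$ with $\J/\Lambda_t$, the transposed map is the projection $W_\C\to\J/\Lambda_t$. For real $t$ it is injective, because holonomy fields that are independent at one time are independent at all times.

Let $y=\im t\neq0$. In a parallel frame the Jacobi equation is an orthogonal sum of equations $f''+\kappa^2f=0$. The components of $I\in\Lambda_t$ have the form $e_\kappa\sin(\kappa(s-t))/\kappa$, and
\[
|\omega(I,\bar I)|=\sum_\kappa|e_\kappa|^2\,\frac{\sinh(2\kappa|y|)}{\kappa},
\]
with the evident limits when $\kappa=0$. A component has norm at most a constant times $|e_\kappa|\cosh(\kappa y)$ if $\kappa>0$, and at most $|e_0|(1+|t|)$ if $\kappa=0$. Hence $|\omega(I,\bar I)|\geq c_1\varepsilon(t)|I|^2$.

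For $J\in W_\C$ we have $\omega(J,\bar J)=0$, since $W$ is real and isotropic. Therefore
\[
c_1\varepsilon(t)|I|^2\leq c_2|I-J|\,(|I|+|J|).
\]
This gives $|I-J|\geq c_3\varepsilon(t)|J|$ when $|J|/2\leq|I|\leq2|J|$, and otherwise $|I-J|\geq|J|/2$. So the transposed map is bounded below by a multiple of $\varepsilon(t)$.
\end{proof}

\section{The averaged vertical cometric is a Killing tensor}\label{s4}

We regard symmetric contravariant tensors as functions on $TG$ that are polynomial on the fibers. Sections of $\Sym^j\V$ are those that depend only on the vertical component. Write $q=|X|^2=q_\Hor+q_\V$. For a tensor $S$, let $S'$ be its derivative along the geodesic flow, which is $\frac12\{q,S\}$ for the appropriate sign of the Poisson bracket. A \emph{Killing tensor} is a tensor with $S'=0$.

\begin{lem}\label{liou}
Let $S$ be a smooth positive definite section of $\Sym^2\V$ that is invariant under holonomy. Then $S'=\frac12\{q_\V,S\}$ is a section of $\Sym^3\V$, and it is also invariant under holonomy.
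\end{lem}
\begin{proof}
Locally $q_\Hor=\sum X_i^2$ for orthonormal basic fields $X_i$. Their flows induce holonomy diffeomorphisms, so they preserve $S$. Hence $\{q_\Hor,S\}=0$, which proves the first assertion.

Fix $z=(g,X)$ in the open dense subset of $\Hor$ on which $\dim\mz(X)$ is locally constant. Write $S=\sum v_j^2$ near $g$, with smooth vertical fields $v_j$. For $z_1\in\Hor$ near $z$, the holonomy field along $\gamma_{z_1}$ starting at $v_j$ is the restriction of a Killing field $K_j(z_1)$. We can choose $K_j(z_1)$ smoothly, by solving \eqref{iso} orthogonally to the centralizer. Define quadratic forms $Q_{z_1}=\sum_j\eta(K_j(z_1),\cdot)^2$ on $\hat\mg$. Since $S$ is invariant,
\begin{equation}\label{along}
S=Q_{z_1}\circ\mu\quad\text{on the tangent space at each point of }\gamma_{z_1}.
\end{equation}

Let $t$ be real, $p=\gamma_z(t)$ and $\xi\in\mg$. The function $Q_z\circ\mu$ is a first integral. So $S'(p,\xi)$ is the derivative of $(S-Q_z\circ\mu)(\cdot,\xi)$ at $p$ in the direction $\xi$. Suppose that $J\in T_z\Hor$ satisfies $J(t)=\xi$. Differentiating \eqref{along} along a curve in $\Hor$ tangent to $J$ gives
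\begin{equation}\label{der}
S'(p,\xi)=(d_JQ)\bigl(\mu(p,\xi)\bigr).
\end{equation}

We continue this formula to complex $t$. By \eqref{jac}, the derivative $\dot I$ of a Jacobi field $I$ in the left trivialization is again a Jacobi field. Fix $\theta\in W^*$, and set
\[
E_t=\{(I,I_1)\in\Lambda_t\times\Lambda_t:\ \omega(\cdot,I)|_W=\theta,\ \ \omega(\cdot,\dot I-I_1)|_W=0\}.
\]
By Lemma~\ref{pos}, the $E_t$ form a holomorphic bundle of affine spaces over $\C$. On its total space, $\dot I-I_1$ lies in the complexification of $T_z\Hor$, so
\[
f=(d_{\dot I-I_1}Q)\bigl(d\mu_z(I)\bigr)
\]
is a holomorphic function there.

Take real $t$ and a real point of $E_t$, and put $\xi=\dot I(t)$. Then $(\dot I-I_1)(t)=\xi$. Also $d\mu_z(I)=\mu(p,\xi)$, because $\mu$ is flow invariant and $I$ corresponds at time $t$ to the vector $(0,\xi)$. So $f=S'(p,\xi)$ by \eqref{der}. Moreover $\lb J(t),\xi\rb=\theta(J)$ for all $J\in W$, and this determines the vertical part of $\xi$. As $S'\in\Sym^3\V$, the function $f$ is constant on $E_t$. By analytic continuation it is constant on $E_t$ for every $t\in\C$, and so it defines an entire function $f(t)$.

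By Lemma~\ref{pos}, we can choose $|I|\leq c\,\varepsilon^{-1}$ and $|I_1|\leq c\,\varepsilon^{-2}$. Hence $|f|\leq c\,\varepsilon^{-4}$ off the real axis. Since $\log|\im t|$ is locally integrable, the sub-mean-value inequality for $\log|f|$ on unit discs shows that $f$ has polynomial growth. It is bounded on $\R$, because the inverses of the holonomy maps are bounded. Thus $f$ is constant.

Since $\theta$ was arbitrary, $S'$ is invariant under holonomy along $\gamma_z$. The derivative of $S'$ under holonomy in a horizontal direction is continuous on $\Hor$, and we have shown that it vanishes on a dense set. So it vanishes identically.
\end{proof}

\begin{prop}\label{killing}
There is a positive definite section $C$ of $\Sym^2\V$ that is a Killing tensor of $G$.
\end{prop}
\begin{proof}
Call a tensor on $\V$ \emph{invariant} if it is preserved by $\T$. The elements of $\T$ that map $\V_e$ to itself have a compact closure $\Phi$. By Lemma~\ref{family}, every tensor at $e$ fixed by $\Phi$ extends to a smooth invariant tensor. In particular, $\V$ has invariant metrics, and their volume densities agree up to constant factors. Multiplying by the transverse volume density gives a probability measure $m$ on $G$. The transverse density is preserved by vertical flows, so we may integrate by parts along the leaves with respect to $m$ and any invariant metric.

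Define the invariant tensor $C$ by
\[
C_e=\int_G\int_\Phi\phi\,\tau_g^{-1}(q_\V)_g\;d\phi\,dm(g),
\]
where $\tau_g\in\T$ is any map from $\V_e$ to $\V_g$. The inner integral is independent of this choice and continuous in $g$. The tensor $C$ is positive definite, and for every invariant section $T$ of $\Sym^2\V^*$,
\begin{equation}\label{avg}
\int\lb q_\V,T\rb\,dm=\int\lb C,T\rb\,dm.
\end{equation}

Give the leaves the metric dual to $C$. Use it for norms and indices, and let $\nabla$ be its Levi-Civita connection. By Lemma~\ref{liou}, the tensor $\sigma=C'=\frac12\{q_\V,C\}$ is invariant under holonomy. It is invariant under $N$ because $q$ and $C$ are. Holonomy diffeomorphisms and translations by $N$ are local isometries of the new leaf metric, so $\dv\sigma$ is invariant as well.

The bracket $\{q_\V,C\}$ can be computed on the leaves, where it is a constant multiple of the symmetrization of $\nabla q_\V$. Using \eqref{avg}, we obtain, for a constant $c$,
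\begin{align*}
\int|\sigma|^2\,dm&=c\int\lb\nabla q_\V,\sigma\rb\,dm=-c\int\lb q_\V,\dv\sigma\rb\,dm\\
&=-c\int\lb C,\dv\sigma\rb\,dm=c\int\lb\nabla C,\sigma\rb\,dm=0.\qedhere
\end{align*}
\end{proof}

\section{Killing tensors and Killing fields}\label{s5}

The following lemma is known; see \cite{MNN} for the classical groups and \cite[Theorem 2.4]{HS} in general. We include a short proof in the spirit of Knop \cite{Knop}.

\begin{lem}\label{dec}
Every quadratic Killing tensor $C$ on $G$ has the form $Q\circ\mu$ for a quadratic form $Q$ on $\hat\mg$.
\end{lem}
\begin{proof}
Quadratic Killing tensors form a finite-dimensional $G\times G$-module. So the coefficients of $C$ are representative functions, and $C$ extends holomorphically to $G_\C\times\mg_\C$. For a dense set of $X\in\mg$, the subgroup $\exp(\R X)$ is dense in a maximal torus. Hence $C(gh,X)=C(g,X)$ whenever $h$ lies in a maximal torus whose Lie algebra contains $X$. By analytic continuation the same holds for complex maximal tori. Thus $C$ is constant on the fibers of $\mu$ over regular semisimple pairs.

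Let $Z\subset\hat\mg_\C$ be the variety of pairs on which the basic invariant polynomials of $\mg_\C$ agree. By Kostant's theorems \cite{Kostant}, these polynomials define a flat map that is a submersion at regular elements. Also, the regular elements of each fiber form a single orbit, whose complement has codimension at least two. Therefore $Z$ is a complete intersection, and the set $Z^0$ of regular pairs is smooth with complement of codimension at least two. So $Z$ is normal.

The map $\mu$ is a surjective submersion from $G_\C\times\mg_\C^{\rm reg}$ onto $Z^0$. Composing $C$ with local sections gives holomorphic functions that agree on a dense set, and hence a holomorphic function on $Z^0$. By normality it extends to the cone $Z$. It is homogeneous of degree two, so it is the restriction of the quadratic Taylor term of any local extension at $0$. Take the real part of this term.
\end{proof}

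We apply this to the tensor of Proposition~\ref{killing}, and write
\[
C=\eta(\Theta\mu,\mu),
\]
where $\Theta$ is an $\eta$-symmetric operator on $\hat\mg$. For $\zeta\in\mg$, let $C_g\zeta$ be the value at $g$ of the Killing field $\Theta\mu(g,\zeta)$, and let $M_g\zeta$ be the first component of $\Theta\mu(g,\zeta)\in\hat\mg$. By \eqref{mom}, $C_g$ is the symmetric operator representing $C$ at $g$. It has image $\V_g$ and kernel $\Hor_g$. In particular $\Hor$ is real analytic, and
\begin{equation}\label{hor}
\Theta\mu(g,X)=\mu(g,M_gX)\qquad\text{for }X\in\Hor_g.
\end{equation}

\begin{lem}\label{formula}
For $X\in\Hor_g$, $\zeta\in\mg$ and $v=C_g\zeta$,
\begin{equation}\label{star}
\varphi_v(X)=[X,M_g\zeta]+[\zeta,M_gX].
\end{equation}
Consequently $M_gX$ commutes with all of $\mz(X)$.
\end{lem}
\begin{proof}
The Hamiltonian field of $C/2$ at $(g,Y)$ is the lift of the Killing field $\Theta\mu(g,Y)$, namely $(C_gY,[Y,M_gY])$. Put $Y=X+s\zeta$. The derivative at $s=0$ is $(v,[X,M_g\zeta]+[\zeta,M_gX])$.

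On the other hand, write $C=\sum v_j^2$ locally, with vertical fields $v_j$. The same Hamiltonian field is the sum of the cotangent lifts of the $v_j$, with coefficients $\lb v_j,Y\rb$. Vertical flows preserve basic one-forms, so the lift of $v_j$ at $(g,X)$ is $(v_j,\varphi_{v_j}(X))$. Since $\lb v_j,X\rb=0$, the derivative at $s=0$ is $(v,\varphi_v(X))$. This proves \eqref{star}.

Now \eqref{iso} gives $[\mg,M_gX]\subset[\mg,X]$. Taking orthogonal complements gives $\mz(X)\subset\mz(M_gX)$.
\end{proof}

\section{The operator $M$ is scalar on horizontal vectors}\label{s6}

Fix a simple ideal $\ms\subset\mg$. For $X\in\Hor_g$, let $x$ and $w$ be the $\ms$-components of $X$ and $M_gX$. The heart of the proof is the following.

\begin{prop}\label{scalar}
There is a constant $c_\ms$ such that $w=c_\ms x$ on all of $\Hor$.
\end{prop}

By Lemma~\ref{formula}, $w$ lies in the center of the centralizer of $x$ in $\ms$. So there is a unique operator $R$ on $\ms$ that vanishes on this centralizer, preserves $[x,\ms]$, and satisfies
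\[
\ad_w=R\circ\ad_x.
\]
It is symmetric and commutes with $\ad_x$. For $\zeta\in\ms$ and $v=C_g\zeta$, equation \eqref{star} says that the derivative of $x$ along the leaf in the direction $v$ is
\begin{equation}\label{lax}
[x,\,(M_g\zeta)^\ms-R\zeta].
\end{equation}
We will show that $R$ has no poles when viewed on a suitable bundle. As in the theory of Lax equations \cite{Griffiths}, this bundle lives on a spectral curve.

Take $X_0,X_1\in\Hor_g$ such that $x_0,x_1$ are orthonormal, and extend them as basic fields over a small connected neighborhood $L$ of $g$ in its leaf. The pencil $X_0+sX_1$, $s\in\C$, determines $x(s)$, $w(s)$ and a rational function $R(s)$. By \eqref{iso}, the characteristic polynomial of $\ad_{x(s)}$ does not depend on the point of $L$. Let $\Sigma$ be the compact connected Riemann surface over the $s$-sphere on which its roots become meromorphic functions. Denote the distinct ones by $\nu$.

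Call a point of $\Sigma$ \emph{exceptional} if $s=\infty$ there, or if two of the $\nu$ take the same value there. There are finitely many such points. The identity $\prod_\nu(\ad_{x}-\nu)=0$ holds for real $s$, hence everywhere. So $\ad_x$ is diagonalizable at all other points.

Fix a non-exceptional point over a real value $s_0$. Let $\pp\subset\ms_\C$ be the sum of the eigenspaces for those $\nu$ with $\im\nu\geq0$ at this point. Being meromorphic, $\pp$ extends to a holomorphic map from $\Sigma$ to a Grassmannian. For real $s$ near $s_0$, its values lie in one conjugacy class of parabolic subalgebras. That class is a closed subvariety, so it contains all the values. Its tangent space at $\pp$ is $\ms_\C/\pp$. Away from the exceptional points, $R$ preserves $\pp$.

\begin{lem}\label{poles}
For an open dense set of points of $L$, the endomorphism of the bundle $\ms_\C/\pp$ induced by $R$ is holomorphic on all of $\Sigma$. In particular, its eigenvalues are constant.
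\end{lem}
\begin{proof}
Let $d=\dim\pp$, and let $\Pi$ be the $d$-th exterior power of the product of the operators $\ad_x-\nu$ over those $\nu$ not used in $\pp$. At non-exceptional points, $\Pi$ has rank one and its image is $\bigwedge^d\pp$.

Let $u$ be a local coordinate at an exceptional point. The Laurent coefficients of $\Pi$ in $u$ are smooth functions on $L$. So the order of $\Pi$ at $u=0$ is locally constant on an open dense subset of $L$. There we can divide $\Pi$ by a fixed power of $u$ to make it holomorphic and nonzero at $u=0$. Intersect these subsets over all exceptional points. On the intersection, $\pp$ is jointly smooth in the point of $L$ and the point of $\Sigma$.

The derivative of $\pp$ in any direction $v$ tangent to $L$ is then a holomorphic section of $\ms_\C/\pp$. For $v=C_g\zeta$, it equals $R\zeta-(M_g\zeta)^\ms$ modulo $\pp$, by \eqref{lax}. The vector $(M_g\zeta)^\ms$ is constant on $\Sigma$. Hence $R\zeta$ is holomorphic modulo $\pp$ for every constant $\zeta\in\ms$, and these generate the bundle.
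\end{proof}

\begin{lem}\label{pencil}
There is a real number $c$ such that $w_0=cx_0$ and $w_1=cx_1$.
\end{lem}
\begin{proof}
The conclusion is a closed condition on the point of $L$, so we may work at a point where Lemma~\ref{poles} holds. Fix a maximal abelian subalgebra $\mt\subset\ms$ and a Weyl chamber. For real $s$ near $s_0$, conjugate $x(s)$ to an element $\lambda(s)$ of the closed chamber. The same conjugation takes $w(s)$ to an element $\lambda'(s)\in\mt$. Let $\ma$ be the span of the $\lambda(s)$, and call a root \emph{active} if it is nonzero on $\ma$. Inactive roots vanish on $\lambda'(s)$. By Lemma~\ref{poles}, for each active root $\alpha$ there is a real constant $\rho_\alpha$ with
\begin{equation}\label{rho}
\alpha(\lambda'(s))=\rho_\alpha\,\alpha(\lambda(s)).
\end{equation}
Let $\ms_\alpha$ denote the root spaces. Let $\ml$ be the centralizer of $\ma$ in $\ms_\C$. Adding an inactive root to an active one does not change $\rho_\alpha$.

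\smallskip\noindent
\emph{Case 1: $\dim\ma\geq2$.} Suppose that $\alpha,\beta,\alpha+\beta$ are roots, and that $\alpha,\beta$ are independent on $\ma$. Then \eqref{rho} forces $\rho_\alpha=\rho_\beta=\rho_{\alpha+\beta}$.

We claim that $\rho_\alpha=\rho_{\alpha'}$ whenever $\alpha,\alpha'$ are active and $[\ms_\alpha,\ms_{\alpha'}]\neq0$. Only the case in which both restrict to the same line $\ell\subset\ma^*$ remains. Let $\mm\neq0$ be the sum of the root spaces whose roots restrict outside $\ell$. It is normalized by $\mt$ and by the other root spaces, so $\mm+[\mm,\mm]$ is an ideal and equals $\ms_\C$. Hence $\ms_\alpha=[\ms_\beta,\ms_\gamma]$ for some $\beta,\gamma$ restricting outside $\ell$. These two are independent on $\ma$, so $\rho_\beta=\rho_\gamma=\rho_\alpha$. By the Jacobi identity, $\ms_{\alpha'}$ fails to commute with $\ms_\beta$ or with $\ms_\gamma$. The claim follows.

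Group the active root spaces according to the value of $\rho_\alpha$. The resulting subspaces commute with one another and are normalized by $\ml$. So they generate commuting nonzero ideals. Since $\ms_\C$ is simple, there is only one value $c$. Then $w(s)=cx(s)$ for $s$ near $s_0$, as required.

\smallskip\noindent
\emph{Case 2: $\dim\ma=1$.} Now $\lambda(s)=u\lambda$ and $\lambda'(s)=u\lambda'$ for fixed $\lambda,\lambda'\in\mt$, where $u=\sqrt{1+s^2}$. The curve $\Sigma$ is the conic $u^2=1+s^2$. We work near the point $s=i$, where $u$ is a local coordinate vanishing at that point.

Conjugating by a holomorphic function of $u$, we may assume that $\pp=\ml+\uu$ is constant. Here $\uu$ is the sum of the active positive root spaces. We have
\[
x(u)\in u\lambda+\uu,\qquad w(u)\in u\lambda'+\uu,
\]
since these conditions have an invariant meaning on all of $\Sigma$ and hold near $s_0$. Conjugation by $\exp(f(u)E_\beta)$, with $E_\beta\in\ms_\beta\subset\uu$, changes the $E_\beta$-coefficient of $x$ by $-u\beta(\lambda)f(u)$. Otherwise it affects only higher roots. By induction on height, we can therefore arrange that
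\[
x(u)=u\lambda+e,\qquad\text{with }e\in\uu\text{ constant}.
\]

The orbit map $\exp\uu\to\lambda+\uu$ is an isomorphism of varieties. So $x=u\Ad_n\lambda$, where $n\in\exp\uu$ is polynomial in $1/u$ and tends to the identity as $1/u\to0$. Since $w$ commutes with $x$, it follows that
\[
w=u\Ad_n\lambda',\qquad R=\Ad_n\circ R_0\circ\Ad_n^{-1},
\]
where $R_0$ acts on $\ms_\alpha$ by $\rho_\alpha$.

The operator $R$ is symmetric, and $\uu$ is dual to $\ms_\C/\pp$. By Lemma~\ref{poles}, $R|_\uu$ is holomorphic at $u=0$. It is also polynomial in $1/u$, so it equals $R_0$. Hence $R_0$ commutes with $\ad_e$ on $\uu$. Similarly, $w$ is holomorphic at $u=0$, so $w=u\lambda'+e'$ with $e'\in\uu$ constant. The term linear in $u$ of $[x,w]=0$ gives $e'=R_0e$.

Let $c=\rho_\delta$, where $\delta$ is the highest root. We claim that $R_0e=ce$. Suppose $\beta,\gamma,\beta+\gamma$ are roots of $\uu$. By \eqref{rho}, $\rho_{\beta+\gamma}$ is an average of $\rho_\beta$ and $\rho_\gamma$ with positive weights. So if two of these three numbers agree, all three do. In particular, each eigenspace $\uu_\rho$ of $R_0$ is a subalgebra, and it is normalized by $\ml$. Put
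\[
Y_\rho=\{y\in\uu_\rho:[y,\uu]\subset\uu_\rho\}.
\]
This space is normalized by $\ml$, so it is spanned by root vectors. By the same observation, it commutes with the other eigenspaces. For $y\in Y_\rho$, $a\in\uu_\rho$ and $b\in\uu$,
\[
[[y,a],b]=[[y,b],a]+[y,[a,b]]\in\uu_\rho.
\]
Thus $Y_\rho$ is normalized by $\pp$. If it is nonzero, it contains the highest root space, and then $\rho=c$.

Let $e_\beta\neq0$ be a root component of $e$. Since $R_0$ commutes with $\mt$, it commutes with $\ad_{e_\beta}$ on $\uu$. So $[e_\beta,\ms_\gamma]\neq0$, with $\ms_\gamma\subset\uu$, implies $\rho_{\beta+\gamma}=\rho_\gamma$, and hence that both equal $\rho_\beta$. Thus $e_\beta\in Y_{\rho_\beta}$, and $\rho_\beta=c$. This proves the claim.

We have shown that $w=cx$ at $u=0$. That is, $w_0+iw_1=c(x_0+ix_1)$, with $c$ real.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{scalar}]
Let $r(g)$ be the rank of the projection $\Hor_g\to\ms$. By Lemma~\ref{formula}, $w=0$ whenever $x=0$.

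Suppose first that the open set $\Omega=\{r\geq2\}$ is nonempty. By Lemma~\ref{pencil}, $w=c(g)x$ on $\Hor_g$ for $g\in\Omega$, and $c$ is analytic on $\Omega$. Both $x$ and $w$ are functions of $\mu$, so they are constant along horizontal geodesics. Hence $dc$ vanishes on horizontal vectors with $x\neq0$, and so on all horizontal vectors. Horizontal vectors lie in the ideal $\mn^\perp$, which gives $\mu(ng,X)=\mu(g,X)$ for $n\in N$. So $dc$ also vanishes on $\mn$.

The analytic fields spanning $\Hor$ and $\mn$ have a single orbit, by Proposition~\ref{split}. By Nagano's theorem \cite{Nagano}, their iterated brackets span $TG$ at every point. Thus $c$ is locally constant. For some constant $c_\ms$, the analytic function $w-c_\ms x$ vanishes on an open subset of $\Hor$, and hence everywhere.

It remains to treat the case $r\leq1$. We show that then $r=0$, so that $x=w=0$. Let $S\subset G$ be the connected subgroup with Lie algebra $\ms$. By \eqref{iso}, $|x|^2$ is constant along leaves for basic fields, so $r$ is constant along leaves. If $r(g)=0$, then $\ms$ is tangent to the leaf through $g$ at all of its points. That leaf then contains $gS$, and $r=0$ on $gS$.

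Consequently, if $r(g)=1$, then $r=1$ on all of $gS$. The local projections to the quotient have constant rank one on $gS$. They pull the transverse metric back to $(df)^2$, for local functions $f$ whose nonzero differentials are determined up to sign. This gives a nowhere vanishing closed one-form on the universal cover of $S$. That cover is compact and simply connected, so we have a contradiction.
\end{proof}

\section{Proofs of the main theorems}\label{s7}

\begin{proof}[Proof of Theorem~\ref{fol}]
Homogeneous foliations have bounded holonomy, by Lemma~\ref{easy}. Conversely, assume that the holonomy is bounded. Let $P_\ms$ be the projection of $\hat\mg$ onto $\ms\oplus\ms$, and define the $\eta$-symmetric operator
\[
\Theta_0=\Theta-\sum_\ms c_\ms P_\ms,
\]
where the sum is over the simple ideals of $\mg$. By \eqref{hor} and Proposition~\ref{scalar}, for each $(g,X)\in\Hor$ we have $\Theta_0\mu(g,X)=(a,a)$ with $a$ in the center of $\mg$.

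Given $g_0\in G$ and $\zeta\in\mg$, consider the Killing field $K=\Theta_0\mu(g_0,\zeta)$. For every $(g,X)\in\Hor$,
\[
\lb K(g),X\rb=\eta\bigl(\mu(g_0,\zeta),\Theta_0\mu(g,X)\bigr)=\lb\zeta,a\rb-\lb\Ad_{g_0}\zeta,a\rb=0.
\]
So $K$ is everywhere vertical. The fields $P_\ms\mu(g_0,\zeta)$ vanish at $g_0$, so $K(g_0)=C_{g_0}\zeta$. As $\zeta$ varies, these values fill $\V_{g_0}$.

The everywhere vertical Killing fields in $\hat\mg$ therefore form a Lie subalgebra that spans $\V$ at every point. The orbits of the corresponding connected subgroup are the leaves.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{fol} and Lemma~\ref{free} show that (2) implies (1).

If (1) holds, a compact Lie group $U$ acts simply transitively on each fiber and commutes with holonomy. The diffeomorphisms of a fiber that commute with $U$ form another copy of $U$. This gives (3).

The implication from (3) to (2) is as in \cite[Section 6]{Tapp}. Holonomy diffeomorphisms along loops at a base point are uniformly Lipschitz by (3). Any path can be closed up to such a loop by two minimizing geodesics, whose holonomy diffeomorphisms are uniformly bi-Lipschitz by compactness.
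\end{proof}

\begin{proof}[Proof of Corollary~\ref{c1}]
In case (1), holonomy is isometric for the other metric. Case (2) follows from Lemma~\ref{easy}. In case (3), the holonomy diffeomorphisms are conformal. The mean curvature of the fibers is basic, by Lin, Mendes and Radeschi \cite[Theorem B]{LMR}. So each conformal factor is constant, and is determined by the ratio of the volumes of two fibers. In all three cases the holonomy is bounded.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c2}]
We may assume that there is more than one leaf. Then $N$ is trivial. By Lemma~\ref{family} and compactness, every point is joined to $e$ by a horizontal path $c$ for which $\tau_c$ and $\tau_c^{-1}$ are uniformly bounded. So if the linear holonomy group at one point is bounded, then $\F$ has bounded holonomy. It is then homogeneous, and Lemma~\ref{easy} shows that the group is trivial. The same lemma gives the converse.
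\end{proof}

\begin{rem}\label{coset}
Suppose that the leaves are totally geodesic in $G$. The distribution $\V$ is spanned by $\mn$ and the vertical Killing fields $K=(a,b)$ with $a,b\perp\mn$. Such a field has constant length along horizontal paths and along cosets of $N$, hence on $G$. So $\lb a,\Ad_{g^{-1}}b\rb$ is constant. This forces $a^\ms=0$ or $b^\ms=0$ for each simple ideal $\ms$. These fields form a vector space, so for each $\ms$ the same alternative holds for all of them. After inverting some simple factors of the universal cover, $\F$ is therefore a coset foliation. This is the theorem of \cite{S2}.
\end{rem}

\section{Examples of unbounded holonomy}

We end by showing that the hypotheses of Theorem~\ref{main} are needed.

\begin{example}
The Hopf fibration $S^{15}\to S^8$ has totally geodesic fibers, and hence isometric holonomy, but it is not homogeneous. So $G$ cannot be replaced by a compact symmetric space. This is in contrast with Tapp's theorem on flats, which passes to all normal biquotients.
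\end{example}

\begin{example}
Consider the composition
\[
SO(16)\to S^{15}\to S^8,
\]
and the Riemannian submersions $SO(2n)\to S^{2n-2}$, $n\geq4$, of Kerin and Shankar. None of these is the quotient map of a free group action \cite{KS}. By Theorem~\ref{main} and Corollary~\ref{c2}, their holonomy groups lie in no compact Lie group of diffeomorphisms of the fiber, and their linear holonomy groups are unbounded. Yet every holonomy field along every horizontal geodesic is bounded, by \cite[Lemma 4.1]{Tapp}.

In the first example, both maps in the composition have totally geodesic fibers. So bounded holonomy is not preserved by composition, even among compact symmetric spaces.
\end{example}

\end{document}
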